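\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\ccL}{\mathcal{L}}
\newcommand{\ffP}{\mathfrak{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Mc}{\overline{\mathcal{M}}^{c}_{g,n}}
\newcommand{\Qgn}{\mathcal{Q}_{g,n}}
\newcommand{\Qi}{\mathcal{Q}(\iota)}
\newcommand{\Mi}{\overline{\mathcal{M}}(\iota)}
\newcommand{\olog}{\omega^{\log}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hL}{\widehat{L}}

\newtheorem{maintheorem}{Theorem}
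\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{example}[subsubsection]{Example}

\title[Contracting maps to toric quasimaps]{Contracting maps to toric quasimaps: a short construction and surjectivity for all targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective toric variety. Cobos Rabano showed that contracting rational tails turns the stable maps in a certain closed substack into stable quasimaps, and that every stable quasimap arises in this way when $X$ is Fano. We give a short construction of this morphism, which uses no embedding of $X$, and a short proof that it is surjective for every $X$. The tail that replaces a basepoint is found in one step, by perturbing the quasimap near that point and resolving a rational map on a surface.
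\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Results}

Let $X$ be a smooth projective toric variety over $\bbC$, let $\beta\in A_1(X)$ and assume that $2g-2+n\geq 0$. A stable map in $\Mgn(X,\beta)$ may have rational tails but has no basepoints. A stable quasimap in $\Qgn(X,\beta)$ may have basepoints but has no rational tails. The contraction morphism of Cobos Rabano \cite{CR} trades tails for basepoints. We give a simpler proof of its existence and surjectivity, and we remove the Fano hypothesis from the latter.

\begin{maintheorem}[Theorems \ref{thm:construction} and \ref{thm:surjective}]\label{main}
For every smooth projective toric variety $X$, contraction of rational tails defines a morphism
\[
c_X\colon \Mc(X,\beta)\to\Qgn(X,\beta)
\]
on a closed substack $\Mc(X,\beta)$ of $\Mgn(X,\beta)$. This substack contains the open substack of maps without rational tails, in particular the maps with smooth source, and there $c_X$ is the identity. The morphism $c_X$ is surjective.
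\end{maintheorem}

The construction is as follows. When the tails of a family of curves are contracted, every line bundle extends canonically across their images, because in the universal family these images have codimension two. We define $\Mc(X,\beta)$ as the locus where the homogeneous coordinates of the map extend too.

For surjectivity we have to replace each basepoint $x$ of a quasimap by a tail. A quasimap need not deform to a map, but on a small neighbourhood $V$ of $x$ it does: trivialise the line bundles suitably and add a parameter $t$ to every coordinate. This gives a rational map $V\times\bbA^1\dashrightarrow X$. Resolving it over $(x,0)$ produces a tree of rational curves in $X$. Counted with its multiplicities in the fibre $t=0$, this tree has exactly the class we need.

The morphism of \cite{CR} is defined as a fibre product, using an embedding of $X$. The next result shows that it is the morphism of Theorem \ref{main}. Its first part is \cite[Corollary 4.3.4]{CR}, which we also reprove. Neither part is used in the proof of Theorem \ref{main}.

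\begin{maintheorem}[Theorems \ref{thm:embedding} and \ref{thm:comparison}]\label{main2}
Let $\iota\colon X\hookrightarrow Y$ be a closed embedding of smooth projective toric varieties such that $\iota_*\colon A_1(X)\to A_1(Y)$ is injective.
\begin{enumerate}[\upshape(i)]
\item The induced morphism $\Qi\colon\Qgn(X,\beta)\to\Qgn(Y,\iota_*\beta)$ is a closed embedding.
\item If $Y$ is a product of projective spaces, then $c_Y$ is defined everywhere,
\[
\Mc(X,\beta)=\Qgn(X,\beta)\times_{\Qgn(Y,\iota_*\beta)}\Mgn(X,\beta),
\]
and $c_X$ is the first projection.
\end{enumerate}
\end{maintheorem}

In particular, the stack and the morphism of \cite[Construction 5.1.2]{CR} do not depend on $\iota$. This is shown in \cite{CR} for closed points only.

\subsection{Context}

Stable toric quasimaps are due to Ciocan-Fontanine and Kim \cite{CFK}. For projective space, the contraction morphism in families is treated in \cite{PR,MOP,Man}, and over the Picard stack in \cite{KMMP}. Its surjectivity is easy, since a basepoint can be replaced by a multiple cover of a line; see \cite[Section 2]{BN}, and \cite{Toda,Ste} for other stability conditions.

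The closest earlier work is \cite{CR}, which contains the only proof we know of for general toric targets. That proof has three stages. It first constructs the degree of a basepoint from the fan. It then uses this degree to describe the fibres of $\Qi$, and defines $c_X$ through a suitable embedding in a product of projective spaces. Finally, it grafts one rational curve at a time on to a quasimap. New basepoints may appear on the grafted curves, and termination requires an induction on the anticanonical degree with several cases. The proof of Theorem \ref{main} needs no theory of degrees of basepoints, no embedding and no induction.

We keep from \cite{CR} the plan of attaching rational curves at the basepoints, and our formula \eqref{eq:points} is that of \cite[Proposition 5.2.1]{CR}. Several other ideas are borrowed. Constructing the contracted line bundle over a smooth universal base follows \cite{PR,KMMP}. Expressing the regularity of a section as the vanishing of a section of a vector bundle is the device of \cite[Section 3.2]{CFK}. The properness proofs in \cite{MOP,CFK,CFKM} contract tails on a surface and extend the data across the resulting points; our proof of surjectivity runs that process backwards, locally on the curve.

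\subsection{Outline of the paper}

Section \ref{sec:background} fixes notation and states the standard results we use. Section \ref{sec:extending} contains three lemmas on extending line bundles and sections. We construct $c_X$ in Section \ref{sec:contraction} and show that it is surjective in Section \ref{sec:surjectivity}, which completes the proof of Theorem \ref{main}. Theorem \ref{main2} is proved in Section \ref{sec:embeddings}.

\section{Background}\label{sec:background}

All our stacks are locally of finite type over $\bbC$, so we test them on schemes of finite type. Points are closed points. A \emph{prestable curve} is a connected projective nodal curve with distinct smooth markings $p_i$. Unless we say otherwise it has genus $g$ and $n$ markings, with $2g-2+n\geq0$. We write $\olog_C=\omega_C(\sum p_i)$.

\subsection{Rational tails}\label{subsec:tails}

A \emph{rational tail} of a prestable curve $C$ is a connected unmarked subcurve $T$ of arithmetic genus $0$ which meets the rest of $C$ in a single point $x_T$. Since $2g-2+n\geq 0$, the maximal tails are disjoint. Removing them leaves a prestable curve $\hC\subseteq C$ without tails, the \emph{core}, on which their attaching points are smooth and unmarked. A curve has no tails if and only if $\olog_C$ has non-negative degree on every component. Sums over $T$ always run over the maximal tails.

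Tails can be contracted in families; see \cite[proof of Theorem 7.1]{PR}, \cite[Proposition 2.3]{Man} and \cite[Section 5.3]{KMMP}. Precisely, for each family of prestable curves $C\to S$ there are a family of prestable curves $\hC\to S$ and an $S$-morphism
\[
\pi\colon C\to\hC,\qquad \pi_*\ccO_C=\ccO_{\hC},
\]
compatible with base change, such that on each fibre $\pi$ is the retraction on to the core. The images of the tails form a closed subset $Z\subset\hC$, and $\pi$ is an isomorphism over $\hC\setminus Z$. We regard $\hC\setminus Z$ as an open subset of both $C$ and $\hC$.

\subsection{Maps and quasimaps}\label{subsec:quasimaps}

Let $X$ be a smooth projective toric variety with fan $\Sigma$ and character lattice $M$. A ray $\rho$ has a primitive generator $u_\rho$ and a divisor $D_\rho$, and $z_\rho$ denotes the canonical section of $\ccO(D_\rho)$.

A \emph{collection} $(L_\rho,s_\rho,c_m)$ on a scheme consists of line bundles $L_\rho$, sections $s_\rho$ of $L_\rho$, and isomorphisms $c_m\colon\bigotimes_\rho L_\rho^{\langle m,u_\rho\rangle}\to\ccO$ for $m\in M$ with $c_m\otimes c_{m'}=c_{m+m'}$. It is \emph{non-degenerate} at $x$ if the rays $\rho$ with $s_\rho(x)=0$ lie in a common cone of $\Sigma$. In particular,
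\begin{equation}\label{eq:two}
\text{at a degenerate point, at least two of the $s_\rho$ vanish.}
\end{equation}
By \cite[Theorem 1.1]{Cox}, pulling back $(\ccO(D_\rho),z_\rho,\chi^m)$ identifies morphisms to $X$ with isomorphism classes of everywhere non-degenerate collections. Such collections have no non-trivial automorphisms.

A \emph{quasimap} $q$ is a collection on a prestable curve $C$ whose degenerate points, the \emph{basepoints}, are finitely many, smooth and unmarked. Its class $\beta$ is given by $\beta\cdot D_\rho=\deg L_\rho$. Fix an ample divisor $H=\sum\alpha_\rho D_\rho$ and put $\ccL=\bigotimes L_\rho^{\alpha_\rho}$. Then $q$ is \emph{stable} if $C$ has no rational tails and $\ccL$ has positive degree on every component where $\olog_C$ has degree zero \cite[Section 3.1]{CFK}. A map $C\to X$ is \emph{stable} if $\olog_C$ has positive degree on every contracted component. Stable maps and stable quasimaps of class $\beta$ form proper Deligne--Mumford stacks $\Mgn(X,\beta)$ and $\Qgn(X,\beta)$, by \cite{BM} and \cite{CFK}.

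\subsection{Extensions}\label{subsec:extensions}

Let $C\to S$ be a family of prestable curves. Call an open subset $U\subseteq C$ \emph{big} if its complement meets each fibre in finitely many smooth unmarked points. For example, $\hC\setminus Z$ is big in $\hC$. A big open subset is schematically dense \cite[11.10.10]{EGA}, and it stays big after base change.

An \emph{extension} of a line bundle $L$ on $U$ is a line bundle $L'$ on $C$ with an isomorphism $L'|_U\simeq L$. By density, a section of $L$ extends to $L'$ in at most one way. For the same reason there is at most one isomorphism between two extensions which is the identity on $U$. We write $L'=L''$ when it exists.

By Cox's theorem, a family of quasimaps on $C$ with no basepoints in $U$ amounts, up to unique isomorphism, to the following data:
\begin{itemize}
\item a morphism $\varphi\colon U\to X$, and
\item extensions $L_\rho$ of $\varphi^*\ccO(D_\rho)$ such that the $\varphi^*z_\rho$ extend to sections and the $\varphi^*\chi^m$ extend to trivialisations.
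\end{itemize}

\subsection{Rational maps on surfaces}\label{subsec:indeterminacy}

We use elimination of indeterminacy \cite[Theorem II.7]{Bea} in the following local form. Let $w$ be a point of a smooth quasi-projective surface $W_0$. Every morphism from $W_0\setminus\{w\}$ to a projective variety extends to a surface $W$ obtained by blowing up $w$ and then finitely many further points over $w$. The exceptional locus of such a sequence of blow-ups is a nodal tree of smooth rational curves. The strict transform of a smooth curve through $w$ maps isomorphically to that curve, and meets the tree at a single smooth point.

\section{Extending line bundles and sections}\label{sec:extending}

Nothing in this section involves $X$.

\subsection{A computation on a surface}

The following lemma is used twice: to pass from a tail to a basepoint, and to pass back.

\begin{lemma}\label{lem:surface}
Let $t$ be a regular function on a smooth surface $W$ with $\dv(t)=V+\sum_i m_iE_i$. Assume that $V$ is a smooth curve, that the $E_i$ are complete irreducible curves, and that $E=\bigcup E_i$ meets $V$ in a single point $x$. Let $L$ and $L'$ be line bundles on $W$, identified over $W\setminus E$, with $\deg L'|_{E_i}=0$ for all $i$. Then the identification over $V\setminus\{x\}$ extends to an isomorphism
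\[
L'|_V= L|_V(d\,x),\qquad d=\sum_i m_i\deg L|_{E_i}.
\]
\end{lemma}

\begin{proof}
The identification extends to $L'= L(\Delta)$ for a divisor $\Delta$ supported on $E$, and $\Delta\cdot E_i=-\deg L|_{E_i}$. Since $\Delta$ has complete support and $\dv(t)$ is principal,
\[
0=\Delta\cdot\dv(t)=\Delta\cdot V-d.
\]
The divisor $\Delta|_V$ is supported at $x$, so it equals $d\,x$.
\end{proof}

\subsection{Line bundles}

Let $\ffP_k$ be the stack of prestable curves with $k$ line bundles. It is smooth over the stack of prestable curves \cite[Section 3.2]{CFK}. By a \emph{chart} we mean a scheme $S$ with a smooth morphism to $\ffP_k$. A chart is smooth, and its singular curves lie over a normal crossings divisor, the \emph{boundary}, whose branches are cut out by the smoothing parameters of the nodes.

\begin{lemma}\label{lem:bundles}
To every family of prestable curves $C\to S$ and every line bundle $L$ on $C$ one can assign an extension $\hL$ of $L|_{\hC\setminus Z}$ to $\hC$, so that:
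\begin{enumerate}[\upshape(i)]
\item the assignment is compatible with base change and with isomorphisms of line bundles;
\item $\widehat{L\otimes L'}=\hL\otimes\widehat{L'}$ and $\widehat{\ccO_C}=\ccO_{\hC}$;
\item if $S$ is a point, then $\hL=L|_{\hC}\bigl(\sum_T\deg(L|_T)\,x_T\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a chart, $Z$ has finite fibres and lies over the boundary, so it has codimension at least two in $\hC$. Moreover $\hC$ is smooth along $Z$. Hence every line bundle on $\hC\setminus Z$ has a unique extension to $\hC$. By uniqueness, the extensions of the universal line bundle over the charts of $\ffP_1$ descend to $\ffP_1$. For a general $(C,L)$, define $\hL$ by pulling back along $S\to\ffP_1$. This gives (i). It is then enough to check (ii) over the charts of $\ffP_2$, where it follows from uniqueness.

For (iii), realise $(C,L)$ as a fibre over a chart. Restrict the family to a smooth curve through the corresponding point, transverse to all branches of the boundary, with local parameter $t$. Near the reduced fibre $C=\dv(t)$ the total space is a smooth surface. Now apply Lemma \ref{lem:surface} on a neighbourhood of each maximal tail $T$, with $L'=\pi^*\hL$, which is trivial on $T$.
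\end{proof}

\subsection{Sections}

\begin{lemma}\label{lem:sections}
Let $p\colon C\to S$ be a family of prestable curves, $L$ a line bundle on $C$, and $s$ a section of $L$ over a big open subset $U$. There is a closed subscheme $S_0\subseteq S$ such that a morphism $S'\to S$ factors through $S_0$ if and only if the pullback of $s$ extends to $C\times_SS'$.
\end{lemma}

\begin{proof}
Extensions of sections are unique, so we may work \'etale locally around a point $b\in S$, with $S$ affine and $p$ projective. Choose a point of $U$ on each component of $C_b$. A high power of an ample line bundle has a section which vanishes on $C\setminus U$ but at none of these points. After shrinking $S$, its zero scheme $D$ contains no component of a fibre. So $D$ and its multiples are effective Cartier divisors, finite and flat over $S$.

After replacing $D$ by a multiple, $s$ extends to a section $\tilde s$ of $L(D)$. Over any $S'$, the pullback of $s$ extends to a section of $L$ if and only if the pullback of $\tilde s$ vanishes on $D\times_SS'$. Thus $S_0$ is the zero scheme of $\tilde s|_D$, viewed as a section of the vector bundle $p_*(L(D)|_D)$.
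\end{proof}

\section{The contraction morphism}\label{sec:contraction}

From now on, $X$ is a smooth projective toric variety.

\subsection{Construction}

\begin{construction}\label{constr}
Let $f\colon C\to X$ be a family of stable maps of class $\beta$, with collection $(L_\rho,s_\rho,c_m)$. We declare that $f$ belongs to $\Mc(X,\beta)$ if, for every $\rho$, the restriction of $s_\rho$ to $\hC\setminus Z$ extends to a section $\hat s_\rho$ of $\hL_\rho$. By Lemma \ref{lem:bundles}(i) and (ii), each $c_m$ gives a trivialisation $\hat c_m$ of $\bigotimes_\rho\hL_\rho^{\langle m,u_\rho\rangle}$. These satisfy $\hat c_m\otimes\hat c_{m'}=\hat c_{m+m'}$, because they do so away from $Z$. We set
\[
c_X(f)=(\hC,\hL_\rho,\hat s_\rho,\hat c_m).
\]
\end{construction}

\begin{theorem}\label{thm:construction}
Construction \ref{constr} defines a closed substack $\Mc(X,\beta)\subseteq\Mgn(X,\beta)$ and a morphism $c_X\colon\Mc(X,\beta)\to\Qgn(X,\beta)$. Every family $f$ of stable maps without rational tails belongs to $\Mc(X,\beta)$ and satisfies $c_X(f)=f$.
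\end{theorem}

\begin{proof}
The construction commutes with base change by Lemma \ref{lem:bundles}(i), and the substack is closed by Lemma \ref{lem:sections}. If there are no tails, then $Z$ is empty and nothing changes.

It remains to check that each fibre of $c_X(f)$ is a stable quasimap of class $\beta$. Its degenerate points are among the $x_T$, which are smooth and unmarked. It has class $\beta$ by Lemma \ref{lem:bundles}(iii), and $\hC$ has no tails. Let $C_0$ be a component on which $\olog_{\hC}$ has degree zero. By Lemma \ref{lem:bundles}(iii), the degree of $\bigotimes\hL_\rho^{\alpha_\rho}$ on $C_0$ is the degree of $f^*\ccO(H)$ on the union of $C_0$ and the tails attached to it. Since $f$ is stable, it is non-constant on every tail, and it is non-constant on $C_0$ if no tail is attached there. So this degree is positive.
\end{proof}

\subsection{Description on points}

Let $f\colon C\to X$ be a stable map. By Lemma \ref{lem:bundles}(iii),
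\begin{equation}\label{eq:points}
\hL_\rho=(f|_{\hC})^*\ccO(D_\rho)\otimes\ccO_{\hC}\Bigl(\sum_T(f_*[T]\cdot D_\rho)\,x_T\Bigr).
\end{equation}
Hence $f$ lies in $\Mc(X,\beta)$ if and only if $\ord_{x_T}(s_\rho|_{\hC})+f_*[T]\cdot D_\rho\geq0$ for all $\rho$ and all maximal tails $T$, where the zero section has infinite order.

\section{Surjectivity}\label{sec:surjectivity}

\begin{theorem}\label{thm:surjective}
The morphism $c_X\colon\Mc(X,\beta)\to\Qgn(X,\beta)$ is surjective.
\end{theorem}

We find a tail for a single basepoint in Section \ref{subsec:tail}, and glue these tails on in Section \ref{subsec:proof}. Throughout, $q=(C,L_\rho,s_\rho,c_m)$ is a stable quasimap of class $\beta$. It defines a morphism to $X$ away from its basepoints. As these are smooth points and $X$ is proper, that morphism extends to $\varphi\colon C\to X$. Thus $L_\rho$ and $\varphi^*\ccO(D_\rho)$ are two extensions of the same line bundle across the basepoints.

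\subsection{A tail for each basepoint}\label{subsec:tail}

\begin{proposition}\label{prop:tail}
Let $x$ be a basepoint of $q$. There is a one-pointed genus-$0$ stable map $h\colon(T,y)\to X$ such that $h(y)=\varphi(x)$ and, as extensions near $x$,
\begin{equation}\label{eq:tail}
L_\rho=\varphi^*\ccO(D_\rho)\otimes\ccO_C\bigl((h_*[T]\cdot D_\rho)\,x\bigr)\qquad\text{for all }\rho.
\end{equation}
\end{proposition}

\begin{proof}
Choose a smooth irreducible affine neighbourhood $V$ of $x$ which contains no other basepoint and on which each $L_\rho$ has a nowhere vanishing section $e_\rho$. Put $a_\rho=s_\rho/e_\rho$. Rescale the $e_\rho$ by constants so that those functions $a_\rho$ which are not identically zero are pairwise distinct. On $V\times\bbA^1$, with coordinate $t$ on $\bbA^1$, consider the collection
\[
(L_\rho,\ s_\rho+te_\rho,\ c_m),
\]
where the bundles and trivialisations are pulled back from $V$.

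Its only degenerate point with $t=0$ is $(x,0)$. If $(v,t)$ is degenerate and $t\neq0$, then \eqref{eq:two} gives $a_\rho(v)=a_{\rho'}(v)=-t\neq0$ for some $\rho\neq\rho'$. So $v$ is a zero of the non-zero function $a_\rho-a_{\rho'}$, and there are only finitely many such points $(v,t)$. Let $W_0$ be their complement in $V\times\bbA^1$.

The collection defines a morphism $W_0\setminus\{(x,0)\}\to X$. Resolve it as in Section \ref{subsec:indeterminacy}, obtaining $F\colon W\to X$ with exceptional tree $E=\bigcup E_i$. Identify $V$ with the strict transform of $V\times\{0\}$. Then $V\cap E=\{x\}$, $F|_V=\varphi|_V$, and $\dv(t)=V+\sum m_iE_i$ with all $m_i\geq1$. The pullback of $L_\rho$ to $W$ is trivial, and is identified with $F^*\ccO(D_\rho)$ away from $E$. Lemma \ref{lem:surface} therefore gives
\begin{equation}\label{eq:gamma}
L_\rho|_V=\varphi^*\ccO(D_\rho)|_V\otimes\ccO_V\bigl((\gamma\cdot D_\rho)\,x\bigr),\qquad\gamma=\sum_i m_iF_*[E_i].
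\end{equation}
We have $\gamma\neq0$. Otherwise $q$ would agree on $V$ with the collection of $\varphi$, and $x$ would not be a basepoint.

For each $i$, choose a cover $T_i=\bbP^1\to E_i$ of degree $m_i$. Whenever $E_i$ meets $E_j$, glue $T_i$ to $T_j$ at one pair of points lying over $E_i\cap E_j$. Mark a point $y$ over $x$. The result is a one-pointed prestable curve $T$ of genus $0$, and the composite $T\to E\to X$ has class $\gamma$ and sends $y$ to $\varphi(x)$. Since $\gamma\neq0$, we can stabilise this map. Doing so changes neither its class nor the image of the marking, so \eqref{eq:gamma} gives \eqref{eq:tail}.
\end{proof}

\begin{example}
The covers cannot be omitted. Let $X=\bbP^1$ and suppose that $q=[z^2:0]$ in a coordinate $z$ at $x$. The map $[z^2+t:t]$ is resolved by two blow-ups, after which $\dv(t)=V+E_1+2E_2$. The curve $E_1$ is contracted and $E_2$ maps isomorphically to $\bbP^1$. The resulting tail is a double cover of $\bbP^1$.
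\end{example}

\subsection{Proof of surjectivity}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:surjective}]
Both stacks are of finite type over $\bbC$, so it suffices to find a preimage of the $\bbC$-point $q$. For each basepoint $x$, take $h_x\colon(T_x,y_x)\to X$ from Proposition \ref{prop:tail} and glue $y_x$ to $x$. We obtain a prestable curve $C'$ of genus $g$ with $n$ markings, and a map $f\colon C'\to X$ restricting to $\varphi$ and to the $h_x$. Taking degrees in \eqref{eq:tail} shows that $f$ has class $\beta$.

The stability condition for $f$ holds on the components of the $T_x$, because the $h_x$ are stable. On a component $C_0$ of $C$, the degree of $\olog_{C'}$ is the degree of $\olog_C$, which is non-negative, plus the number of basepoints on $C_0$. If this sum is zero, then $f^*\ccO(H)$ agrees with $\ccL$ on $C_0$, and it has positive degree there because $q$ is stable. So $f$ is stable.

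Since $C$ has no tails, the maximal tails of $C'$ are the $T_x$ and its core is $C$. Away from the basepoints, $f$ and $q$ define the same collection on $C$. By \eqref{eq:points} and \eqref{eq:tail}, the extension $\widehat{f^*\ccO(D_\rho)}$ equals $L_\rho$. The section $f^*z_\rho$ extends to it, namely as $s_\rho$. Hence $f$ lies in $\Mc(X,\beta)$ and $c_X(f)=q$.
\end{proof}

\section{Embeddings of toric varieties}\label{sec:embeddings}

In this section $\iota\colon X\hookrightarrow Y$ is a closed embedding of smooth projective toric varieties such that $\iota_*$ is injective on $A_1$. By duality, $\iota^*\Pic(Y)$ has finite index in $\Pic(X)$. The index can exceed one, as it does for a plane conic. So our hypothesis is weaker than the surjectivity of $\iota^*$, although the two are identified in \cite[Proposition 4.2.1]{CR}.

Let $q$ be a family of quasimaps to $X$, given by $\varphi\colon U\to X$ and extensions $L_\rho$ as in Section \ref{subsec:extensions}. For a line bundle $A\simeq\ccO(\sum b_\rho D_\rho)$, put $q^*A=\bigotimes L_\rho^{b_\rho}$. This is an extension of $\varphi^*A$. It is independent of the choices, because the $c_m$ are isomorphisms on the whole curve and the automorphisms of $A$ are constant.

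The morphism $\Qi$ substitutes the $s_\rho$ into the homogeneous polynomials that define $\iota$; see Appendix B of the first arXiv version of \cite{BN}. In our terms it keeps the curve, replaces $\varphi$ by $\iota\circ\varphi$, and satisfies
\begin{equation}\label{eq:functoriality}
(\Qi q)^*A=q^*\iota^*A\qquad\text{for every line bundle $A$ on $Y$.}
\end{equation}

\subsection{Quasimaps along an embedding}

\begin{lemma}\label{lem:roots}
Let $L'$ and $L''$ be extensions of the same line bundle on a big open subset $U$ of a family $C\to S$. If $(L')^k=(L'')^k$ for some $k\geq1$, then $L'=L''$.
\end{lemma}

\begin{proof}
The bundle $N=L'\otimes(L'')^{-1}$ is an extension of $\ccO_U$ with $N^k=\ccO_C$. We must show that the section $1$ over $U$ extends to $N$ and to $N^{-1}$. By symmetry we treat $N$ only. By Lemma \ref{lem:sections} we may assume that $S=\Spec R$ with $R$ Artinian local. At a point outside $U$ the completed local ring of $C$ is $R[[z]]$. In a trivialisation of $N$, the section $1$ is a Laurent series $a\in R((z))$ such that $w=a^k$ is a unit of $R[[z]]$. Differentiating gives
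\[
a'=\frac{w'}{kw}\,a .
\]
If $a$ had a pole of order $r>0$, the left side would have a pole of order $r+1$, as we are in characteristic zero, and the right side a pole of order at most $r$. So $a$ is regular.
\end{proof}

\begin{theorem}\label{thm:embedding}
The morphism $\Qi\colon\Qgn(X,\beta)\to\Qgn(Y,\iota_*\beta)$ is a closed embedding.
\end{theorem}

\begin{proof}
Let $q_1$ and $q_2$ be families over $S$, with an isomorphism $\Qi q_1\simeq\Qi q_2$. Use it to identify their curves, and let $U$ be a big open subset on which neither has basepoints. As $\iota$ is a monomorphism, $q_1$ and $q_2$ define the same morphism $U\to X$. By \eqref{eq:functoriality}, $q_1^*A=q_2^*A$ for all $A$ in a subgroup of finite index of $\Pic(X)$. By Lemma \ref{lem:roots}, this holds for all $A$. So the given isomorphism comes from a unique isomorphism $q_1\simeq q_2$, and $\Qi$ is a monomorphism. It is also proper, being a morphism between proper stacks. Hence it is a closed embedding \cite[Tag 04XV]{Stacks}.
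\end{proof}

\subsection{Comparison with the fibre product}

\begin{lemma}\label{lem:nef}
If all the $D_\rho$ are nef, then $\Mc(X,\beta)=\Mgn(X,\beta)$.
\end{lemma}

\begin{proof}
Let $f\colon C\to X$ be a family of stable maps over $S$ and let $L=f^*\ccO(D_\rho)$. \'Etale locally on $S$, the pair $(C,L)$ is pulled back from a chart. Having non-negative degree on every component of a fibre is an open condition, so we may assume that it holds over the whole chart. There
\begin{equation}\label{eq:twist}
\pi^*\hL=L\Bigl(\sum_j d_jE_j\Bigr)
\end{equation}
for some integers $d_j$, where the $E_j$ are the prime divisors swept out by tails. A general fibre of $E_j$ is a smooth tail $T$ of a curve with one node, and $E_j\cdot T=-1$. Since $\pi^*\hL$ is trivial on $T$, we get $d_j=\deg L|_T\geq0$. So the identity over $\hC\setminus Z$ extends to a morphism $L\to\pi^*\hL$. Pulled back to $S$, this morphism takes $s_\rho$ to a section of $\pi_*\pi^*\hL=\hL$, which is the required extension.
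\end{proof}

In particular, if $Y$ is a product of projective spaces, then $c_Y$ is defined everywhere. By \eqref{eq:twist}, it twists each line bundle by the divisors of tails, weighted by degree, and descends the result with its sections to $\hC$. This is the usual contraction morphism \cite{PR,KMMP}, from which \cite{CR} starts. We write $\Mi$ for composition of stable maps with $\iota$.

\begin{theorem}\label{thm:comparison}
If $Y$ is a product of projective spaces, the following square is Cartesian.
\[
\begin{tikzcd}
\Mc(X,\beta)\arrow[r,hook]\arrow[d,"c_X"'] & \Mgn(X,\beta)\arrow[d,"c_Y\circ\Mi"]\\
\Qgn(X,\beta)\arrow[r,hook,"\Qi"] & \Qgn(Y,\iota_*\beta)
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bundles}(i) and (ii), $c_X(f)^*A=\widehat{f^*A}$ for every line bundle $A$ on $X$, and likewise for $Y$. So, by \eqref{eq:functoriality}, both routes around the square send $f$ to the curve $\hC$ with the morphism $\iota\circ f$ on $\hC\setminus Z$ and the extensions $\widehat{f^*\iota^*A}$, for $A$ on $Y$. Thus the square commutes. By Theorem \ref{thm:embedding}, the fibre product is then a closed substack of $\Mgn(X,\beta)$ containing $\Mc(X,\beta)$.

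Conversely, let $f$ and $q$ be families of stable maps and stable quasimaps to $X$ with $\Qi q\simeq c_Y(\iota\circ f)$. Identify the curve of $q$ with $\hC$, and let $U\subseteq\hC\setminus Z$ be a big open subset on which $q$ has no basepoints. On $U$, the quasimap $q$ is given by $f$. We have $q^*A=\widehat{f^*A}$ for $A\in\iota^*\Pic(Y)$, hence for $A=\ccO(D_\rho)$ by Lemma \ref{lem:roots}. So the section $s_\rho$ of $q$ is a section of $\widehat{f^*\ccO(D_\rho)}$. It agrees with $f^*z_\rho$ on $U$, and so on $\hC\setminus Z$ by density. Therefore $f$ belongs to $\Mc(X,\beta)$.
\end{proof}

\end{document}
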